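# Overlaps beyond the pair structure in Sinh-Gordon quantum quenches

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the expansion of the free massive vacuum in eigenstates of Sinh-Gordon theory. It has been proposed that this state consists of pairs of opposite momentum, with an amplitude equal to the product of the free and Dirichlet amplitudes, and that this form may be exact. Using the spin-three charge, we show that the pair structure fails at every nonzero coupling and every finite initial mass. It also fails for mass quenches of any size at fixed coupling. We then solve the hierarchy of equations for the overlaps to order $g^2$ at arbitrary mass ratio, and obtain the four-particle amplitude and the corrected pair amplitude explicitly. Finally, we prove that in finite volume the total weight of the overlaps above energy $w$ decays with exponent $3-4b^2$ for $b^2\le1/3$ and $(b^2+b^{-2})/2$ for $1/3\le b^2<1$, where $b^2=g^2/8\pi$. For $b^2<1/3$ we also find the exact prefactor.

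## 1 Introduction

Most exact treatments of a quantum quench [1] in an integrable model start from the overlaps of the initial state with the post-quench eigenstates. The tractable cases are those with a *pair structure*, in which only states made of pairs of particles with opposite momenta contribute. Such states are annihilated by the parity-odd conserved charges [2,3]. In a field theory with one particle species the standard example is

$$
\exp\left(\int_0^\infty\frac{d\theta}{2\pi}\,K(\theta)Z^\dagger(-\theta)Z^\dagger(\theta)\right)|0\rangle . \tag{1.1}
$$

For the quench from a free boson of mass $m_0$ to Sinh-Gordon theory with particle mass $m$, Sotiriadis, Takács and Mussardo [4] proposed the form (1.1) with

$$
K(\theta)=r_k\,K_D(\theta),\qquad r_k=\frac{\omega_k-E_k}{\omega_k+E_k}. \tag{1.2}
$$

Here $k=m\sinh\theta$, $\omega_k=\sqrt{k^2+m_0^2}$, $E_k=\sqrt{k^2+m^2}$, and $K_D$ is the amplitude of the Dirichlet state. Horváth, Sotiriadis and Takács [5] derived the full hierarchy of integral equations for the overlaps and found numerically that (1.2) is a very good approximation. They gave a heuristic argument for the pair structure and suggested that the Ansatz is exact, possibly after a renormalization of $m_0/m$. It has served as input for the work statistics [6], the stationary state [7] and the time evolution [8], and it has been continued to sine-Gordon mass quenches [9].

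There have also been grounds for doubt. Delfino [10] and Schuricht [11] showed that transmission and creation of particles across a quench cannot both factorize in generic interacting theories. Delfino and Sorba [12] argued that pair states do not describe quenches with interacting particles. For small quenches, the perturbative formulas of [10,13] contain multi-particle terms, and [5] itself notes that a small $\phi^4$ quench creates quartets. These arguments either assume factorization of a larger class of processes or expand in the size of the quench. They do not decide the question at finite coupling and mass ratio, and they do not say what replaces (1.2).

Here we decide the question and compute the leading corrections. The three parts of the paper rest on different inputs. Section 3 is non-perturbative, and assumes only the standard properties of the local charges and form factors. Section 4 is a calculation to order $g^2$, exact in $m_0/m$. Section 5 is a mathematical proof based on the probabilistic construction of the model, and does not use integrability. Section 2 fixes notation, Section 6 contains our conclusions, and two appendices supply the spin-three charge and some moment estimates.

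## 2 The Sinh-Gordon model

The post-quench Hamiltonian is

$$
H=\int dx\,:\!\left[\frac12\Pi^2+\frac12\phi'^2+\frac{\mu^2}{g^2}\cosh g\phi\right]\!:\,, \tag{2.1}
$$

where $\Pi$ is the canonical momentum and a prime denotes $\partial_x$. Normal ordering refers to the mass $m_0$ unless stated otherwise. Changing it rescales $\mu$ and shifts $H$ by a constant. We write

$$
b^2=\frac{g^2}{8\pi},\qquad B=\frac{2b^2}{1+b^2},\qquad 0<b<1 .
$$

The operators $Z^\dagger(\theta)$ create asymptotic states normalized to $2\pi\delta(\theta-\theta')$. Free modes are normalized to $2\pi\delta(k-k')$, and $K$ is the same in both conventions. The Dirichlet amplitude is [14]

$$
K_D(\theta)=i\tanh\frac\theta2\;\frac{\cosh\left(\frac\theta2-\frac{i\pi B}8\right)\sinh\left(\frac\theta2+\frac{i\pi(B+2)}8\right)}{\sinh\left(\frac\theta2+\frac{i\pi B}8\right)\cosh\left(\frac\theta2-\frac{i\pi(B+2)}8\right)} . \tag{2.2}
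$$

The initial state $|\Psi\rangle$ is defined by

$$
A(k)|\Psi\rangle=0,\qquad A(k)=\frac{\omega_k\hat\phi(k)+i\hat\Pi(k)}{\sqrt{2\omega_k}} . \tag{2.3}
$$

The hierarchy of [5] is the set of matrix elements of (2.3) with all asymptotic states, so we work with (2.3) directly.

The model has local conserved charges of spin $\pm3$ [15]. Up to a multiple of the momentum $P$, their parity-odd combination is

$$
Q=\int dx\,:\!\left[(1+3b^2+b^4)\,\Pi'\phi''+\frac{g^2}{8}\left(\Pi^3\phi'+\Pi\phi'^3\right)-\frac34(1+2b^2)\frac{\mu^2}{g}\,\Pi'\sinh g\phi\right]\!: . \tag{2.4}
$$

The coefficients are derived in Appendix A. As usual, this charge is taken to act additively on asymptotic states. At zero total momentum its eigenvalue is

$$
c_3\sum_j\sinh3\theta_j,\qquad c_3\ne0 . \tag{2.5}
$$

Every state with a pair structure is therefore annihilated by $Q$, whether or not it has the exponential form (1.1).

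## 3 Absence of the pair structure

### 3.1 A kinematical identity

For four momenta with $\sum_jk_j=0$, define

$$
N_M(k,e)=\sum_{j=1}^4\Big(k_j\prod_{l\ne j}e_l+e_j\prod_{l\ne j}k_l+M^2k_je_j\Big). \tag{3.1}
$$

If $e_j^2=k_j^2+M^2$, with any choice of signs of the $e_j$, then

$$
\Big(\sum_je_j\Big)N_M(k,e)=\frac43M^2\sum_jk_j^3 . \tag{3.2}
$$

To prove this, set $M=1$ and $u_j=e_j+k_j$, so that $u_j^{-1}=e_j-k_j$. Let $\sigma_n$ be the elementary symmetric polynomials of the $u_j$. Zero total momentum means $\sigma_1=\sigma_3/\sigma_4=\sum_je_j$. Newton's identities then give

$$
2N_1=\sigma_4-\sigma_4^{-1}+\tfrac12\sum_j(u_j^2-u_j^{-2})=\sigma_4-\sigma_4^{-1}-\sigma_2(1-\sigma_4^{-1}),
$$

$$
8\sum_jk_j^3=\sum_j(u_j^3-u_j^{-3})=3\sigma_1\left[\sigma_4-\sigma_4^{-1}-\sigma_2(1-\sigma_4^{-1})\right],
$$

and (3.2) follows. We also note that $\sum_jk_j^3=-3(k_1+k_2)(k_1+k_3)(k_2+k_3)$, which vanishes exactly on paired configurations.

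Applying (3.2) with mass $m_0$, and writing $\omega_j=\omega_{k_j}$, we obtain for any $M$

$$
\frac34N_M(k,\omega)=\Phi_M(k)\sum_jk_j^3,\qquad
\Phi_M(k)=\frac{m_0^2}{\sum_j\omega_j}-\frac34\,(m_0^2-M^2)\frac{\sum_jk_j\omega_j}{\sum_jk_j^3}. \tag{3.3}
$$

The function $\Phi_M$ is never identically zero. For $k=(q,q,q,-3q)$ it equals

$$
\frac{m_0^2}{3\omega_q+\omega_{3q}}-\frac34\,\frac{m_0^2-M^2}{\omega_q+\omega_{3q}} . \tag{3.4}
$$

Since $\omega_{3q}/\omega_q$ is strictly increasing, this vanishes for at most one $q>0$.

### 3.2 Quenches from the free boson

We now show that $Q|\Psi\rangle\neq0$ for all $0<b<1$, $\mu>0$ and $0<m_0<\infty$.

By (2.3), only the creation parts of the fields in (2.4) act on $|\Psi\rangle$. A field $\phi$ creating momentum $k$ contributes $(2\omega_k)^{-1/2}e^{-ikx}A^\dagger(k)$. The field $\Pi$ carries an extra factor $i\omega_k$, and each derivative gives $-ik$.

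The component with four pre-quench particles comes only from the terms quartic in the fields, which are

$$
\frac{g^2}8\int dx\,:\!\left[\Pi^3\phi'+\Pi\phi'^3-M^2\,\Pi'\phi^3\right]\!:\,,\qquad M^2=(1+2b^2)\mu^2 .
$$

The bracket gives $-(\omega_1\omega_2\omega_3k_4+\omega_1k_2k_3k_4+M^2k_1\omega_1)$. Summing this over the 24 assignments of momenta gives $-6N_M(k,\omega)$. For normalized $|\Psi\rangle$ we therefore have

$$
\langle\Psi|A(k_1)\cdots A(k_4)\,Q|\Psi\rangle
=-2\pi g^2\,\delta\Big(\sum_jk_j\Big)\,\frac{\Phi_M(k)\sum_jk_j^3}{\prod_j\sqrt{2\omega_j}} . \tag{3.5}
$$

This formula is exact in $g$, and by (3.4) it does not vanish identically. Hence **no solution of the hierarchy has a pair structure**. In particular, no choice of $K$ in (1.1) solves it. The conclusion holds for every value of $M$, so it does not depend on the coefficient of the last term in (2.4).

The argument of [5] drew on an analogy with the Robin boundary state, which keeps its pair structure when the interaction is switched on. In that example the boundary condition itself acquires nonlinear terms that preserve integrability. In the quench, condition (2.3) stays linear.

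### 3.3 Mass quenches at fixed coupling

The same conclusion holds when $|\Psi\rangle$ is the interacting vacuum with coupling $g$ and parameter $\mu_0\neq\mu$. With one fixed normal ordering, both operators are affine in $\mu^2$:

$$
H=H_{\rm pre}+(\mu^2-\mu_0^2)V,\qquad Q=Q_{\rm pre}+(\mu^2-\mu_0^2)Q_1,\qquad V=\frac1{g^2}\int dx:\!\cosh g\phi\!: .
$$

They commute for all $\mu$, so $[Q_1,H_{\rm pre}]+[Q_{\rm pre},V]=0$. We take the matrix element of this identity between a pre-quench asymptotic state and $|\Psi\rangle$. Using $Q_{\rm pre}|\Psi\rangle=0$, we find

$$
\langle\theta_1,\dots,\theta_n|Q|\Psi\rangle=(\mu^2-\mu_0^2)\,\frac{c_3\sum_j\sinh3\theta_j}{m_{\rm pre}\sum_j\cosh\theta_j}\,\langle\theta_1,\dots,\theta_n|V|\Psi\rangle , \tag{3.6}
$$

where $c_3$ and $m_{\rm pre}$ belong to the pre-quench theory. No expansion in $\mu^2-\mu_0^2$ has been made.

The four-particle form factor of $\cosh g\phi$ is a nonzero constant times [16]

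$$
\sigma_1\sigma_2\sigma_3\prod_{i<j}\frac{F_{\min}(\theta_i-\theta_j)}{e^{\theta_i}+e^{\theta_j}} ,
$$

where the $\sigma_n$ are now the elementary symmetric polynomials of the $e^{\theta_j}$. The only real zero of $F_{\min}$ is at the origin. At zero total momentum, $\sum_j\sinh3\theta_j=4\sum_j\sinh^3\theta_j$. Thus (3.6) is nonzero on every unpaired zero-momentum configuration of four distinct rapidities, and the pair structure fails for a mass quench of any size.

## 4 Solution of the hierarchy at weak coupling

### 4.1 The initial state to order $g^2$

We return to the free initial state. In this section normal ordering refers to the physical mass $m$, so that

$$
H=H_m+H_I+O(g^4),\qquad H_I=\frac{g^2m^2}{24}\int dx:\!\phi^4\!: ,
$$

with $H_m$ the free Hamiltonian of mass $m$. In terms of its modes $a(k)$, the solution of (2.3) is

$$
|\Psi\rangle\propto\exp\Big(-\frac12\int\frac{dk}{2\pi}\,r_k\,a^\dagger(k)a^\dagger(-k)\Big)|0\rangle .
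$$

Overlaps with out-states are obtained by applying $1-i\int_0^\infty dt\,e^{-0^+t}H_I(t)$ and projecting on free states. Since $a(k)|\Psi\rangle=-r_ka^\dagger(-k)|\Psi\rangle$, Wick's theorem gives

$$
:\!\phi^4(x,t)\!:|\Psi\rangle=(\chi^4+6\eta\chi^2+3\eta^2)|\Psi\rangle , \tag{4.1}
$$

where

$$
\chi=\int\frac{dk}{2\pi}\frac{e^{iE_kt}-r_ke^{-iE_kt}}{\sqrt{2E_k}}\,e^{-ikx}a^\dagger(k),\qquad
\eta=-\int\frac{dq}{2\pi}\frac{r_q\,e^{-2iE_qt}}{2E_q}.
$$

The term $3\eta^2$ cancels when the vacuum overlap is normalized to one. The other two terms determine every overlap at this order. Their time integrals follow from $-i\int_0^\infty dt\,e^{i\nu t-0^+t}=1/(\nu+i0)$. All expansions below are at fixed, distinct momenta.

### 4.2 The four-particle amplitude

For unpaired momenta, write the four-particle overlap as $2\pi\delta(\sum_jk_j)K_4(k)$. The $\chi^4$ term gives

$$
K_4=\frac{g^2m^2}{\prod_j\sqrt{2E_j}}\sum_{s_1,\dots,s_4=\pm}\frac{\prod_jw_j(s_j)}{\sum_js_jE_j},\qquad w_j(+)=1,\quad w_j(-)=-r_{k_j}.
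$$

By (3.2) none of the denominators vanishes, and

$$
\frac{m^2}{\sum_js_jE_j}=\frac{3N_m(k,sE)}{4\sum_jk_j^3}.
$$

The polynomial $N_m$ is affine in each energy separately. Moreover,

$$
\sum_sw_j(s)=1-r_{k_j},\qquad\sum_sw_j(s)\,sE_j=(1-r_{k_j})\,\omega_j .
$$

The sum over signs therefore replaces each $s_jE_j$ by $\omega_j$ and produces a factor $\prod_j(1-r_{k_j})$. Using (3.3), we obtain

$$
\boxed{K_4=g^2\left[\frac{m_0^2}{\sum_j\omega_j}-\frac34(m_0^2-m^2)\frac{\sum_jk_j\omega_j}{\sum_jk_j^3}\right]\prod_{j=1}^4\frac{\sqrt{2E_j}}{\omega_j+E_j}+O(g^4)} \tag{4.2}
$$

The Ansatz predicts $K_4=0$. The bracket is $\Phi_m$, the function that appeared in (3.5), although the present calculation did not use the charge.

### 4.3 The pair amplitude

Let $k>0$, and abbreviate $E=E_k$, $\omega=\omega_k$ and $r=r_k$. The $\eta\chi^2$ term gives

$$
K(\theta)=-r+\frac{g^2m^2}{16E}\int\frac{dq}{2\pi}\frac{r_q}{E_q}\left[\frac1{E_q-E-i0}-\frac{2r}{E_q}+\frac{r^2}{E_q+E}\right]+O(g^4). \tag{4.3}
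$$

Set $D=q^2-k^2-i0$. Expanding (2.2), we find

$$
K_D=-1+\frac{g^2m^2}{16E}\Big(\frac ik-\frac1m\Big)+O(g^4)
=-1+\frac{g^2m^2}{16E}\int\frac{dq}{2\pi}\frac{2E^2}{E_q^2D}+O(g^4). \tag{4.4}
$$

Setting $r=r_q=1$ in (4.3) reproduces (4.4), which checks the calculation against the exact Dirichlet state.

For finite $m_0$, the bracket in (4.3) equals

$$
\frac{2E^2\,(\omega_q^2+E_q^2+2\omega E_q)}{(\omega+E)^2E_qD}.
$$

We subtract $r$ times (4.4), using $r(\omega+E)^2=m_0^2-m^2=r_q(\omega_q+E_q)^2$. The difference of the integrands is

$$
\frac{4E^2\,r_q\,(\omega-\omega_q)}{(\omega+E)^2E_qD}.
$$

Since $q^2-k^2=\omega_q^2-\omega^2$, the pole cancels and

$$
\boxed{K(\theta)=r_kK_D(\theta)-\frac{g^2m^2E_k}{4(\omega_k+E_k)^2}\int\frac{dq}{2\pi}\frac{r_q}{E_q(\omega_k+\omega_q)}+O(g^4)} \tag{4.5}
$$

The function $r_q$ has the sign of $m_0-m$. For $m_0\ne m$, the correction is therefore nonzero at every rapidity.

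It cannot be absorbed by renormalizing $m_0/m$. The shift $m_0^2\to m_0^2+g^2\delta$ changes the Ansatz by $-g^2\delta\,E_k/[\omega_k(\omega_k+E_k)^2]$. Matching (4.5) would require

$$
\delta=\frac{m^2}4\int\frac{dq}{2\pi}\frac{r_q}{E_q}\,\frac{\omega_k}{\omega_k+\omega_q},
$$

but the right-hand side is strictly monotonic in $k>0$.

### 4.4 Large initial mass

At fixed momenta and $m_0\to\infty$, we have $\sum_jk_j\omega_j\simeq\sum_jk_j^3/2m_0$. The integral in (4.5) behaves as $\log(m_0/m)/2\pi m_0$. At order $g^2$ we therefore get

$$
K_4\simeq-\frac{g^2}{8m_0^3}\prod_j\sqrt{2E_j},\qquad
K-r_kK_D\simeq-\frac{g^2m^2E_k}{8\pi m_0^3}\log\frac{m_0}m . \tag{4.6}
$$

Both deviations begin only at the third power of $1/m_0$. This is consistent with the close numerical agreement shown in [5] for $m_0=10m$.

## 5 Weight of the overlaps at high energy

### 5.1 Finite volume formulation

We put the system on a circle of length $L$ and set $\lambda=\mu^2/g^2$ and $\beta=4b^2$. Let $\phi$ be the Gaussian field on the cylinder whose covariance $G$ is the Green function of $-\nabla^2+m_0^2$. It is positive, and near the origin

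$$
G(z)=\frac1{2\pi}\log\frac\ell{|z|}+O(|z|^2\log|z|).
$$

This defines $\ell$, which tends to $2e^{-\gamma_E}/m_0$ as $L\to\infty$.

Let $S$ be the strip $0\le t\le\tau$. The Feynman–Kac formula reads

$$
\mathcal Z(\tau)=\langle\Psi|e^{-\tau H}|\Psi\rangle=\mathbb E\,e^{Y-X},\qquad
X=\lambda\int_S:\!\cosh g\phi\!:,\qquad Y=\frac{m_0^2}2\int_S:\!\phi^2\!: . \tag{5.1}
$$

The weight $e^Y$ removes the reference mass. Up to an additive constant and a rescaling of $\lambda$, the operator $H$ is the one constructed in [17] for $0<b<1$. It is self-adjoint and bounded below, and its spectrum $\{\mathcal E_n\}$ is discrete.

Let

$$
\mathcal P(w)=\sum_{\mathcal E_n>w}|\langle n|\Psi\rangle|^2 .
$$

We will prove that, for all $L,m_0,\lambda>0$,

$$
\boxed{\lim_{w\to\infty}\frac{\log\mathcal P(w)}{\log w}=-\alpha,\qquad
\alpha=\begin{cases}3-4b^2,&0<b^2\le\frac13,\\[2pt] \frac12(b^2+b^{-2}),&\frac13\le b^2<1.\end{cases}} \tag{5.2}
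$$

For $b^2<1/3$ we will prove the sharper statement

$$
\mathcal P(w)\sim\frac{2\pi L\lambda^2}{(3-4b^2)\,\Gamma(2b^2)^2}\Big(\frac{\ell w}2\Big)^{4b^2}\frac1{w^3}. \tag{5.3}
$$

For comparison, the Ansatz has $K=O(k^{-2})$. Its pairs above energy $w$ carry a weight $L\int_{w/2}^\infty|K|^2dk/2\pi=O(w^{-3})$, as in the free theory. The true exponent is smaller than 3 at every coupling. In particular, the energy variance is infinite for $b^2\ge1/4$, that is, for $B\ge2/5$.

In the proof, $C$ denotes constants independent of $\tau$, and $R=X-Y$. The variable $Y$ is quadratic in a Gaussian field and $\mathbb EY^2=O(\tau^2)$. Hence $\mathbb E|Y|^pe^{|Y|}=O(\tau^p)$ as $\tau\to0$. Also $X\ge0$ and $\mathbb ER=\lambda L\tau$.

Appendix B establishes three further estimates.

1. If $b^2<1/3$, there is a $p\in(2,3]$ with $\mathbb EX^p+\tau^p=o(\tau^{3-\beta})$.
2. If $b^2\ge1/3$ and $p=(1+b^2)/2b^2\in(1,2]$, then $\mathbb EX^p=O(\tau^\alpha)$.
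3. If $b^2\ge1/3$, then $\mathbb E(X-2)_+\ge\tau^{\alpha+o(1)}$.

### 5.2 The range $b^2<1/3$

Since $R\ge-|Y|$, for $2\le p\le3$ we have

$$
\left|e^{-R}-1+R-\tfrac12R^2\right|\le C\left(X^p+|Y|^pe^{|Y|}\right).
$$

Estimate 1 and Wick's theorem then give

$$
\mathcal Z(\tau)=1-\lambda L\tau+L\int_0^\tau(\tau-t)f(t)\,dt+o(\tau^{3-\beta}), \tag{5.4}
$$

where

$$
f(t)=\int_{-L/2}^{L/2}dx\left[\lambda^2\cosh\big(g^2G(x,t)\big)+\big(\tfrac12m_0^4-\lambda g^2m_0^2\big)G(x,t)^2\right].
$$

As $t\to0$, the derivative $f'(t)$ is dominated by the term $\frac12\lambda^2\ell^\beta(x^2+t^2)^{-\beta/2}$ in the integrand. Substituting $x=ty$ gives

$$
-Lf'(t)\sim\mathcal A\,t^{-\beta},\qquad
\mathcal A=L\lambda^2\ell^\beta\,\frac{\sqrt\pi\,\Gamma\big(\frac{1+\beta}2\big)}{\Gamma(\beta/2)} .
$$

The finitely many negative levels contribute a smooth function to $\mathcal Z$, and we discard them. The remaining function

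$$
-\mathcal Z'''(\tau)=\sum_{\mathcal E_n\ge0}\mathcal E_n^3\,e^{-\tau\mathcal E_n}|\langle n|\Psi\rangle|^2
$$

is decreasing. The third difference of $-\mathcal Z$ with step $\delta\tau$, divided by $(\delta\tau)^3$, therefore lies between $-\mathcal Z'''(\tau+3\delta\tau)$ and $-\mathcal Z'''(\tau)$. We evaluate this difference using (5.4), and let $\tau\to0$ and then $\delta\to0$. The result is $-\mathcal Z'''(\tau)\sim\mathcal A\tau^{-\beta}$.

Karamata's Tauberian theorem [18] now yields

$$
\sum_{0\le\mathcal E_n\le w}\mathcal E_n^3\,|\langle n|\Psi\rangle|^2\sim\frac{\mathcal Aw^\beta}{\Gamma(1+\beta)} .
$$

Integration by parts gives $\mathcal P(w)\sim\mathcal Aw^{\beta-3}/[(3-\beta)\Gamma(\beta)]$. By the duplication formula for $\Gamma$, this is (5.3).

### 5.3 The range $1/3\le b^2<1$

Here $1<\alpha\le5/3$. Let $\psi(y)=e^{-y}-1+y\ge0$. For $1\le p\le2$,

$$
\psi(R)\le C\left(X^p+Y^2e^{|Y|}\right),\qquad (X-2)_+\le2e\,\psi(R)+2Y^2 .
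$$

To check the second inequality, take $X\ge2$. If $|Y|\le X/2$, then $R\ge X/2\ge1$, and $\psi(R)\ge R/e$. Otherwise $|Y|>1$ and $X\le2Y^2$.

Estimates 2 and 3 therefore imply

$$
\tau^{\alpha+o(1)}\le\mathcal Z(\tau)-1+\lambda L\tau\le C\tau^\alpha . \tag{5.5}
$$

In particular the mean energy is $\lambda L$. The middle expression in (5.5) thus equals

$$
\sum_n\psi(\tau\mathcal E_n)|\langle n|\Psi\rangle|^2=\tau\int_0^\infty(1-e^{-\tau u})\,\mathcal P(u)\,du+O(\tau^2). \tag{5.6}
$$

Taking $\tau=1/w$ gives $\mathcal P(w)\le Cw^{-\alpha}$.

For the lower bound, fix $\delta>0$ and take $\tau=w^{-1-\delta}$. By the upper bound, the ranges $u<w$ and $u>w^{1+2\delta}$ contribute at most $C\tau^\alpha w^{-\delta(2-\alpha)}$ and $C\tau^\alpha w^{-\delta(\alpha-1)}$ to (5.6). Both are negligible compared with the left side of (5.5). The remaining range contributes at most $w^\delta\mathcal P(w)$. Hence

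$$
\mathcal P(w)\ge w^{-\alpha(1+\delta)-\delta-o(1)},
$$

and letting $\delta\to0$ completes the proof of (5.2).

## 6 Conclusions

We have shown that the squeezed-state Ansatz of [4,5] is not the exact initial state of the Sinh-Gordon quench, and we have computed how it fails.

1. The pair structure is absent at every coupling $0<b<1$ and every finite initial mass, and also in mass quenches of any size at fixed coupling. The exact obstructions are (3.5) and (3.6).
2. To order $g^2$, the hierarchy is solved by the four-particle amplitude (4.2) and the pair amplitude (4.5). At fixed momenta their deviations from the Ansatz decay as $m_0^{-3}$, up to a logarithm.
3. The weight of the overlaps at high energy has the coupling-dependent exponent (5.2), which changes form at $b^2=1/3$.

Above $b^2=1/3$ the tail comes from rare large fluctuations of the field. The mechanism is of the same kind as the freezing and termination transitions in log-correlated models and Liouville theory [19].

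We have not obtained the individual overlaps at finite coupling, nor the prefactor of the tail for $b^2\ge1/3$. It would also be useful to find how the unpaired components change the stationary state computed in [7].

## A The spin-three charge

We fix the coefficients in (2.4) by the method of [15]. In this appendix, normal ordering and time derivatives refer to the massless free Hamiltonian $H_0$. Let $J=\Pi+\phi'$, $\mathcal V=\,:\!e^{g\phi}\!:$ and $s=g/2\pi$.

The two orderings of $J(x)$ and $\phi(y)$ have contractions $-1/[2\pi(x-y\mp i0)]$. For a differential polynomial $F$, Wick's theorem gives

$$
\Big[\int dx:\!F(J)\!:,\,\mathcal V(y)\Big]=2\pi i\operatorname*{Res}_{x=y}:\!F\Big(J(x)-\frac s{x-y}\Big)\mathcal V(y)\!: .
$$

For $F=\kappa J'^2+\frac{g^2}{16}J^4$, the residue is

$$
:\!\Big[2\kappa sJ''+\frac{g^2}{16}\big(-4sJ^3+12s^2JJ'-2s^3J''\big)\Big]\mathcal V\!: .
$$

On the other hand,

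$$
(\partial_t+\partial_x):\!(a_1J^2+a_2J')\mathcal V\!:\;=\;:\!\big[ga_1J^3+(4a_1+ga_2)JJ'+2a_2J''\big]\mathcal V\!: .
$$

The two expressions agree precisely when

$$
a_1=-b^2,\qquad a_2=s(1+3b^2),\qquad\kappa=1+3b^2+b^4 .
$$

Consequently $\int:\!F\!:-\,2\pi\lambda\int:\!(a_1J^2+a_2J')\mathcal V\!:$ commutes with $H_0+\lambda\int\mathcal V$ to first order in $\lambda$.

We subtract the parity image and divide by four. The term of order $\lambda$ becomes

$$
-\frac{\pi\lambda}2\int:\!(4a_1\Pi\phi'+2a_2\Pi')\mathcal V\!:\;=\;-\frac34(1+2b^2)\,\lambda g\int:\!\Pi'\mathcal V\!: ,
$$

after an integration by parts. Since $\kappa$ is even in $g$, we may average over the two exponentials $e^{\pm g\phi}$. This gives (2.4).

The remaining commutator, of order $\lambda^2$, is proportional to $\int\sinh g\phi\;\partial_x\sinh g\phi$. It vanishes for any translation-invariant smoothing of $\phi$.

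Finally, changing to normal ordering at mass $m_0$ rescales the exponentials exactly as in $H$. The only other effect comes from the quartic term, which produces a multiple of $P$ proportional to the convergent integral $\int dk\,(\omega_k+k^2/\omega_k-2|k|)$. This term annihilates $|\Psi\rangle$.

## B Moment estimates

Let $\mathcal M(dy)=\,:\!e^{g\phi(y)}\!:d^2y$. The variable $X$ is $\lambda/2$ times the sum of two variables distributed as $\mathcal M(S)$. We use three standard properties of Gaussian multiplicative chaos for $b<1$ [20].

First, $\mathbb E\mathcal M(U)=|U|$ for every Borel set $U$.

Second, suppose that $g^2G\ge v\ge0$ for all pairs of points in $U$. Kahane's inequality states that, for convex $F$ of at most polynomial growth,

$$
\mathbb EF(\mathcal M(U))\ge\mathbb EF\big(|U|e^{\xi-v/2}\big), \tag{B.1}
$$

where $\xi$ is a centred Gaussian variable of variance $v$. For a set of diameter $O(\rho)$ we can take $v=\max(0,\beta\log(1/\rho)-C)$.

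Third, the Cameron–Martin formula gives, for $n=1$ and also for $n=2$ when $\beta<2$,

$$
\mathbb E\mathcal M(S)^{n+s}=\int_{S^n}d^{2n}z\prod_{i<j}e^{g^2G(z_i-z_j)}\;\mathbb E\Big(\int_S\prod_ie^{g^2G(z_i-y)}\mathcal M(dy)\Big)^s . \tag{B.2}
$$

Throughout, $e^{g^2G(z)}\le C|z|^{-\beta}$.

### B.1 A fractional moment

Let $0<s\le1$, and suppose that $\nu=a-2b^2(1-s)$ lies in $(1,2)$. Then

$$
\sup_{z\in S}\mathbb E\Big(\int_S|z-y|^{-a}\mathcal M(dy)\Big)^s\le C\tau^{(2-\nu)s}. \tag{B.3}
$$

To see this, split $S$ into the sets $U_\rho$ where $\rho/2<|y-z|\le\rho$, with $\rho$ dyadic. Their areas are at most $4\rho\min(\rho,\tau)$. Applying (B.1) to $F(x)=-x^s$ gives

$$
\mathbb E\mathcal M(U_\rho)^s\le C|U_\rho|^s\rho^{2b^2s(1-s)} .
$$

By subadditivity of $x^s$, the left side of (B.3) is at most $C\sum_\rho[\rho^{1-\nu}\min(\rho,\tau)]^s$. This sum decreases geometrically on both sides of $\rho=\tau$, which proves (B.3).

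### B.2 Upper bounds

For $\beta<1$, take $p=3$ and choose $\vartheta\in(2/3,1)$ with $\beta\vartheta<2/3$. The bound $|z|\ge|x|^\vartheta|t|^{1-\vartheta}$ factorizes the third moment:

$$
\mathbb E\mathcal M(S)^3\le C\int d^3x\prod_{i<j}|x_i-x_j|^{-\beta\vartheta}\int_{[0,\tau]^3}d^3t\prod_{i<j}|t_i-t_j|^{-\beta(1-\vartheta)} .
$$

Both integrals converge, because both exponents are below $2/3$. The result is $O(\tau^{3-3\beta(1-\vartheta)})=o(\tau^{3-\beta})$.

For $1\le\beta<4/3$, direct integration gives $\mathbb E\mathcal M(S)^2=O(\tau^{3-\beta}\log(1/\tau))$. We use (B.2) with $n=2$, together with

$$
|z_1-y|^{-\beta}|z_2-y|^{-\beta}\le|z_1-y|^{-2\beta}+|z_2-y|^{-2\beta}.
$$

In (B.3) we then have $a=2\beta$ and $\nu=6b^2+2b^2s$, which lies in $(1,2)$ for small $s$. Therefore

$$
\mathbb E\mathcal M(S)^{2+s}\le C\tau^{(2-\nu)s}\,\mathbb E\mathcal M(S)^2=o(\tau^{3-\beta}).
$$

In both cases $p>3-\beta$, so estimate 1 follows.

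For $b^2\ge1/3$, use (B.2) with $n=1$ and $s=(1-b^2)/2b^2$. Now $a=\beta$ and $\nu=1+b^2$, so

$$
\mathbb E\mathcal M(S)^{1+s}\le C\tau^{1+(1-b^2)^2/2b^2}=C\tau^\alpha .
$$

This is estimate 2.

### B.3 The lower bound

The strip contains $\lfloor L/\tau\rfloor$ disjoint squares $U$ of side $\tau$. The function $(x-2)_+$ is convex, increasing and superadditive on $x\ge0$. By (B.1),

$$
\mathbb E(X-2)_+\ge\sum_U\mathbb E\Big(\frac\lambda2\mathcal M(U)-2\Big)_+
\ge\lfloor L/\tau\rfloor\;\mathbb P\Big(\frac\lambda2\tau^2e^{\xi-v/2}\ge3\Big),
$$

with $v=\beta\log(1/\tau)-C$. The Gaussian probability equals

$$
\tau^{(2+\beta/2)^2/2\beta+o(1)}=\tau^{\alpha+1+o(1)},
$$

which proves estimate 3.
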